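\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathrm n}
\newcommand{\nb}{\bar{\mathrm n}}
\newcommand{\ma}{\mathrm a}
\newcommand{\mk}{\mathrm k}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
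\newcommand{\br}[1]{\langle #1\rangle}

\title{The sharp bound for weighted averages of the $\SL_2(\R)$ automorphic kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 11N75, 22E45}

\begin{document}
\begin{abstract}
Grimmelt and Merikoski bounded weighted averages of the automorphic kernel of a congruence subgroup by two positive kernels, with a loss of $\delta^{-O(1)}$ in the smoothness and $(AD)^{o(1)}$ in the size of the weight. We show that the correct power is $\delta^{-3/2}$, remove the second loss or reduce it to a logarithm, and lower the contribution of the exceptional spectrum. The result holds for all lattices in $\SL_2(\R)$, and we prove a matching lower bound. We also give applications to oscillatory weights and to lattice points in norm balls.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Many problems in analytic number theory come down to counting integer matrices of given determinant whose entries lie in prescribed ranges and residue classes. Following Deshouillers and Iwaniec \cite{DI}, one usually converts such a count into sums of Kloosterman sums. Grimmelt and Merikoski \cite{GM0,GM}, building on an idea of Duke, Friedlander, and Iwaniec \cite{DFI}, showed that it can be better to stay with the automorphic kernel. Their inequality underlies the results on quadratic polynomials in \cite{GMq}. It loses an unspecified power of the smoothness parameter, and so is confined to weights that barely oscillate. The purpose of this paper is to find the true size of the constant in it.

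We mostly keep the notation of \cite{GM}. Let $\Gamma$ be a lattice in $\G=\SL_2(\R)$ with a unitary character $\chi$. For $F\in C_c(\G)$ and compactly supported complex measures $\alpha_1,\alpha_2$ on $\G$ put
\begin{align*}
\Delta F(x_1,x_2)&=\sum_{\gamma\in\Gamma}\overline\chi(\gamma)F(x_1^{-1}\gamma x_2)-\frac{\mathbf 1\{\chi=1\}}{|\Gamma\backslash\G|}\int_\G F(g)\dd g,\\
\br{\alpha_1|\Delta F|\alpha_2}&=\iint\Delta F(x_1,x_2)\dd\overline{\alpha_1}(x_1)\dd\alpha_2(x_2).
\end{align*}
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ let $u(g)=\frac14(a^2+b^2+c^2+d^2-2)$, and let $\ma[y]=\operatorname{diag}(y^{1/2},y^{-1/2})$.

\begin{definition}[Dyadic weight]
The class $C^J_\delta(A,C,D)$ consists of the $f\in C^J(\R^3)$ supported on $|a|\in[A,2A]$, $|c|\in[C,2C]$, $|d|\in[D,2D]$ with $|\partial_a^i\partial_c^j\partial_d^lf|\le(\delta A)^{-i}(\delta C)^{-j}(\delta D)^{-l}$ for $0\le i+j+l\le J$. We write $R_1=A/C$ and $R_2=D/C$.
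\end{definition}

\begin{definition}[Admissible kernel]
For $Z\ge1$ let $\cA(Z)$ be the set of continuous $k:\G\to[0,1]$ such that $\pi(k)=\int k(g)\pi(g)\dd g\geq 0$ for every unitary representation $\pi$, and
\begin{equation}\label{eq:maj}
|k(g)|\le\frac{\mathbf 1\{u(g)\le Z^2\}}{\sqrt{1+u(g)}}.
\end{equation}
We write $k^R(g)=k(\ma[R]^{-1}g\ma[R])$.
\end{definition}

We study the inequality
\begin{equation}\label{eq:ineq}
|\br{\alpha_1|\Delta F|\alpha_2}|\le\cC\sqrt{\br{\alpha_1|\Delta k_1^{R_1}|\alpha_1}\br{\alpha_2|\Delta k_2^{R_2}|\alpha_2}},
\end{equation}
in which both quadratic forms on the right are required to be non-negative. Let $\theta(\Gamma,\chi)=\operatorname{Re}\sqrt{1/4-\lambda_1}$, where $\lambda_1$ is the bottom of the positive spectrum of the Laplacian for $(\Gamma,\chi)$. The main theorem of \cite{GM} treats congruence subgroups with a Dirichlet character and $F(g)=f(a,c,d)$, where $f\in C^{10}_\delta(A,C,D)$ and $AD>\delta$. For $X_0,X_1,X_2\geq1$ with $X_0X_1X_2\ge AD$ it gives \eqref{eq:ineq} with
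\[
\cC=\delta^{-O(1)}(AD)^{1/2+o(1)}X_0^{\theta(\Gamma,\chi)},
\]
where $k_i$ obeys \eqref{eq:maj} with $Z=X_i$.

Throughout we let $0\le\theta\le\theta_0$, where $\theta_0<1/2$ is fixed and implied constants may depend on it. For $Y\geq1$ put
\[
E_\theta(Y)=1+\int_1^Yy^{\theta-1}\dd y\asymp Y^\theta\min\{1/\theta,\log2Y\}.
\]

\begin{theorem}\label{thm:main}
Let $A,C,D>0$, $0<\delta\le1$, $f\in C^2_\delta(A,C,D)$, and $F(g)=f(a,c,d)$. Let $X_0,X_1,X_2\ge1$ satisfy $X_0(X_1+\delta^{-1})(X_2+\delta^{-1})\ge AD$, and put
\[
\cB=(1+AD)^{1/2}\biggl(\delta^{-3/2}+\delta^{-1/2}E_\theta(X_0)\prod_{i=1,2}\Bigl(1+\frac1{\delta X_i}\Bigr)^{1/2}\biggr).
\]
There are $k_i\in\cA(X_i)$ such that \eqref{eq:ineq} holds with $\cC\ll\cB$ for all $\alpha_1,\alpha_2$ and all $(\Gamma,\chi)$ with $\theta(\Gamma,\chi)\le\theta$.
\end{theorem}

In particular we always have $\cC\ll\delta^{-3/2}(1+AD)^{1/2}E_\theta(X_0)$. In the setting of \cite{GM} we may take $\theta=7/64$ by Kim and Sarnak \cite{KS}, and then $E_\theta(X_0)\asymp X_0^\theta$ with absolute constants. Note that a rough weight allows a smaller $X_0$, and that for $X_1,X_2\ge1/\delta$ the exceptional spectrum costs only $\delta^{-1/2}$. Our second theorem shows that the whole shape of $\cB$ is forced.

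\begin{theorem}\label{thm:lower}
Let $\Gamma\ni-I$ be a lattice of positive genus with a cusp, $\chi=1$, and $\theta=\theta(\Gamma,1)$. Let $A,C,D>0$ with $AD\ge1$, let $0<\delta\le1$ and $X_1,X_2\ge1$, and let $X_0$ be the least value allowed in Theorem \ref{thm:main}. If $\theta=0$, assume that $X_1,X_2\le1/\delta$. Then there is $f\in C^{10}_\delta(A,C,D)$ with the following property. If $k_i$ are continuous, obey \eqref{eq:maj} with $Z=X_i$, and \eqref{eq:ineq} holds for all $\alpha_1,\alpha_2$, then $\cC\gg_\theta\cB$.
\end{theorem}

In the excluded case the proof still gives $\cC\gg\delta^{-3/2}(AD)^{1/2}$, so that Theorem \ref{thm:main} is then sharp up to at most a factor $\log2X_0$.

\subsection{Applications to oscillatory weights and lattice points}
If the oscillation has a product structure, one can do better than the worst case.

\begin{theorem}\label{thm:osc}
Let $f\in C_1^{100}(A,C,D)$, $\tau\in\R$, and $L_1,L_2\ge1+|\tau|$ with $L_1L_2\le AD$. Suppose that $\|\eta_i^{(j)}\|_\infty\le L_i^j$ for $0\leq j\le20$, and let
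\[
F(g)=f(a,c,d)\,|c|^{2i\tau}\,\eta_1\Bigl(\frac a{R_1c}\Bigr)\eta_2\Bigl(\frac d{R_2c}\Bigr).
\]
If $X_0,X_1,X_2\ge1$ and $X_0(X_1+L_1)(X_2+L_2)\ge AD$, then the conclusion of Theorem \ref{thm:main} holds with
\[
\cC\ll(AD)^{1/2}\biggl(\Bigl(\frac{L_1L_2}{1+|\tau|}\Bigr)^{1/2}+\frac{E_\theta(X_0)}{(1+|\tau|)^2}\prod_{i=1,2}\Bigl(1+\frac{L_i}{X_i}\Bigr)^{1/2}\biggr).
\]
\end{theorem}

For instance, a twist by $|ad|^{i\tau}$, which arises from a sharp cut-off in a divisor correlation, costs only $(1+|\tau|)^{1/2}$ in the first term. The same estimates give the following.

\begin{corollary}\label{cor:count}
Fix a lattice $\Gamma$ with $\theta(\Gamma,1)<1/4$ and any norm on the real $2\times2$ matrices. Then, as $X\to\infty$,
\[
\#\{\gamma\in\Gamma:\|\gamma\|^2\le X\}=\frac{|\{g\in\G:\|g\|^2\le X\}|}{|\Gamma\backslash\G|}+O(X^{3/4}).
\]
\end{corollary}

The general counting theorem of Gorodnik and Nevo \cite{GN} gives $X^{7/8+o(1)}$ here when $\theta(\Gamma,1)=0$. For the Euclidean norm and $\theta(\Gamma,1)=0$, Selberg's classical exponent $2/3$ is stronger.

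\subsection{Examples}
Let $A=C=D=X^{1/2}\geq1$, $\chi=1$, and let $\alpha_1,\alpha_2$ be the point mass at $I$. For $\Gamma=\Gamma_0(q)$ and $X_1=X_2=q$, both quadratic forms are $\ll\log2q$ by \eqref{eq:maj}. Hence
\[
\Delta F(I,I)\ll X^{1/2}\biggl(\delta^{-3/2}+\delta^{-1/2}\Bigl(1+\frac1{\delta q}\Bigr)\Bigl(1+\frac X{(q+\delta^{-1})^2}\Bigr)^{7/64}\biggr)\log2q.
\]
The exponent $3/2$ is needed already for $q=1$. Indeed, the cube $[X^{1/2},2X^{1/2}]^3$ contains $O(X)$ triples $(a,c,d)$ from $\SL_2(\Z)$. Cut it into $\asymp X$ equal cubes, so many that half of them are empty, and let $f$ be a sum of bumps on the empty ones. Then $\delta\asymp X^{-1/3}$ and $|\Delta F(I,I)|\gg X\asymp\delta^{-3/2}X^{1/2}$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Put $X=AD$ and $L=1/\delta$. As in \cite{GM}, we unskew, decompose spectrally, and apply Cauchy--Schwarz. The majorants in \cite{GM} are diagonal with respect to the $\mathrm K$-types. We instead treat $\pi(F)$ as a single matrix, essentially of size $L\times L$. Proposition \ref{prop:tensor} majorises \emph{any} positive matrix of this size, throughout a window of representations, at a cost of $L$ times its trace. Proposition \ref{prop:cells} shows that $\pi(F)$ is governed by one such matrix on each window. Together they give $X^{1/2}L^{3/2}$ away from the bottom of the spectrum.

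Near the bottom we factorise in physical space, writing $F$ in terms of convolutions $p*B*q$. The outer factors carry the oscillation and produce the kernels. The middle factor is a narrow bump, and a second unskewing turns it into a bump of size at most $X_0$.

\subsection{Further discussion}
Our kernels depend on $f$ and are only claimed to be continuous, whereas \cite{GM} has smooth kernels. They do not depend on $\Gamma,\chi,\alpha_1,\alpha_2$, and they have the positivity and the majorant \eqref{eq:maj} on which the level averaging in \cite{GMq} rests. Theorem \ref{thm:lower} concerns bounds valid for all $\alpha_i$. It does not preclude gains from arithmetic input, as in the large sieve inequalities of Pascadi \cite{Pa} and Blomer--Pascadi \cite{BP}, and we prove nothing about the size of $\theta(\Gamma,\chi)$. A sequel on oscillatory weights is announced in \cite{GM}. We have not seen it and do not claim to cover its intended range.

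Several of our tools have antecedents. Truncated matrix coefficients serve as test functions in work on sup-norms, for instance \cite{Sa}. The almost invariance of a narrow bump under a Borel subgroup is akin to the analytic newvectors of Jana and Nelson \cite{JN}. The estimate \eqref{eq:damped} is a simple damped oscillatory integral bound in the sense of Phong and Stein \cite{PS}. Lemma \ref{le:random} is the fourth moment method familiar from non-commutative Khintchine inequalities \cite{HM}.

\section{Background}
We write $\br x=1+|x|$ and $\theta_1=(\theta_0+1/2)/2$. Note that $E_\theta(YY')\le E_\theta(Y)E_\theta(Y')$ and $E_\theta(Y)\le E_{\theta_1}(Y)\ll Y^{\theta_1}$. Between positive operators, $\ll$ refers to the order of quadratic forms.

\subsection{Coordinates}
Let
\[
\n[x]=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\nb[x]=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad\mk[\varphi]=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix},\quad\mathrm w_c=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}.
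\]
In the Cartan coordinates $g=\mk[\varphi]\ma[e^\rho]\mk[\vartheta]$, $\rho\ge0$, we have $1+u(g)=\cosh^2(\rho/2)$, and we take $\mathrm dg=(2\pi)^{-2}\sinh\rho\dd\varphi\dd\rho\dd\vartheta$. A \emph{shell of size} $X\ge1$ is a set $\{1+u(g)\asymp X\}$ with fixed implied constants.

Given $X>0$, the Bruhat coordinates $(r_1,t,r_2)$ on the cell $c>0$ are
\[
g=\n[r_1]\mathrm w_c\n[r_2],\qquad r_1=a/c,\quad c^2=Xe^t,\quad r_2=d/c.
\]
Here $\mathrm dg$ is a constant multiple of $Xe^t\dd r_1\dd t\dd r_2$. We write $[f]_X$ for the function on $\G$ which equals $f(r_1,t,r_2)$ on this cell and vanishes elsewhere. \emph{Such $f$ are always supported in a fixed bounded set.} Thus $\|[f]_X\|_2\ll X^{1/2}\|f\|_\infty$, and for $X\ge1$ the support of $[f]_X$ lies in a shell of size $X$. We have
\begin{equation}\label{eq:rescale}
[f(\Lambda_1r_1,t,\Lambda_2r_2)]_X(g)=[f]_{X/(\Lambda_1\Lambda_2)}(\ma[\Lambda_1]g\ma[\Lambda_2]^{-1}).
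\end{equation}
In the coordinates $\n[r]\ma[e^s]\nb[y]$ with $s$ bounded, we have $\mathrm dg\asymp\mathrm dr\dd s\dd y$.

\subsection{Differential operators}
Let $\mathrm N,\mathrm H,\bar{\mathrm N}$ generate $\n[s],\ma[e^s],\nb[s]$. Left multiplication by these subgroups gives, in Bruhat coordinates and with $\partial_i=\partial_{r_i}$, the vector fields
\begin{equation}\label{eq:fields}
\partial_1,\qquad r_1\partial_1-\partial_t,\qquad-r_1^2\partial_1+2r_1\partial_t-c^{-2}\partial_2.
\end{equation}
Up to sign, right multiplication gives the same fields with the indices exchanged. The Casimir operator is therefore
\begin{equation}\label{eq:casimir}
\Omega=-\mathrm H^2-\tfrac12(\mathrm N\bar{\mathrm N}+\bar{\mathrm N}\mathrm N)=-\partial_t^2-\partial_t+c^{-2}\partial_1\partial_2.
\end{equation}
Let $v$ be a differentiable vector in a unitary representation $\Pi$, let $V$ be in the Lie algebra, and let $\tau\in\R$. The identity $h(0)=\int_0^1(h(s)-(1-s)h'(s))\dd s$ gives
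\begin{equation}\label{eq:thicken}
v=\int_0^1e^{i\tau s}\,\Pi(\exp sV)\bigl(v-(1-s)(\Pi(V)+i\tau)v\bigr)\dd s.
\end{equation}
We take $\tau=0$ here unless otherwise stated.

\subsection{The unitary spectrum}
We recall Bargmann's classification and the Plancherel formula \cite{Ba,Kn}. A non-trivial irreducible unitary representation has Casimir eigenvalue $\lambda=1/4-\nu^2$ and an orthonormal basis $e_n$ with $\pi(\mk[\varphi])e_n=e^{in\varphi}e_n$. The \emph{types} $n$ all have the same parity. The raising and lowering operators act by
\begin{equation}\label{eq:ladder}
\mathrm e^\pm e_n=\pm\kappa(n\pm1)e_{n\pm2},\qquad\kappa(x)=\sqrt{x^2-4\nu^2}.
\end{equation}
In the principal series, $\nu\in i[0,\infty)$ and all types of one parity occur. In the complementary series, $0<\nu<1/2$ and all even types occur. In the two discrete series, $\nu=(l-1)/2$ with an integer $l\ge2$, and the types are $l,l+2,\dots$ or their negatives. We replace the two limits of discrete series by their sum, the odd principal series with $\nu=0$.

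Let $\Sigma$ be this list without the complementary series with $\nu>\theta$. For $T=1,2,4,\dots$ let $\Sigma_T=\{\pi\in\Sigma:T\le\br\nu<2T\}$. We have $\pi(\Omega F)=\lambda\pi(F)$ and
\[
\|F\|_2^2=\int\|\pi(F)\|_\HS^2\dd\mu(\pi).
\]
Up to positive constants, $\mu$ has mass $l-1$ at each discrete series, and density $t\tanh\pi t$ or $t\coth\pi t$ at the even or odd principal series with $\nu=it$.

Put $\PP_{m,n}(\rho)=\br{\pi(\ma[e^\rho])e_n,e_m}$. Let $F_{m,n}(\rho)$ be the mean of $F(\mk[\varphi]\ma[e^\rho]\mk[\vartheta])e^{im\varphi+in\vartheta}$ over $\varphi,\vartheta$. Then, with norms taken in $L^2(\sinh\rho\dd\rho)$,
\begin{equation}\label{eq:entries}
\br{\pi(F)e_n,e_m}=\int_0^\infty F_{m,n}\PP_{m,n}\sinh\rho\dd\rho,\qquad\sum_{m,n}\|F_{m,n}\|^2=\|F\|_2^2.
\end{equation}

\section{Spectral decomposition of the automorphic kernel}
\begin{definition}[Majorant norm]
Let $\Sigma'\subseteq\Sigma$ and let $\bA_\pi$ be an operator on $\pi$ for each $\pi\in\Sigma'$. We define $\cN_{Z_1,Z_2}(\bA;\Sigma')$ as the infimum of the $\cC$ for which there are $k_i\in\cA(Z_i)$ with
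\begin{equation}\label{eq:local}
|\br{\bA_\pi v_2,v_1}|\le\cC\br{\pi(k_1)v_1,v_1}^{1/2}\br{\pi(k_2)v_2,v_2}^{1/2}
\end{equation}
for all $\pi\in\Sigma'$ and all $v_1,v_2$. If $\bA_\pi=\pi(F)$, we write $F$ in place of $\bA$.
\end{definition}

This quantity is non-increasing in $Z_1,Z_2$. It is countably subadditive in $\bA$: given constants $\cC_j$ and kernels $k_{i,j}$, take $k_i=\sum_j\cC_jk_{i,j}/\sum_j\cC_j$ and apply Cauchy--Schwarz. Extending families by zero, we see that it is also subadditive in $\Sigma'$.

\begin{proposition}\label{prop:transfer}
Let $F\in C_c(\G)$, and suppose that \eqref{eq:local} holds for $\pi(F)$ on $\Sigma$ with admissible $k_i$. Then \eqref{eq:ineq} holds with $R_1=R_2=1$ and the same $\cC,k_1,k_2$ whenever $\theta(\Gamma,\chi)\le\theta$.
\end{proposition}

\begin{proof}
The functions $\Delta F$ and $\Delta k_i$ are continuous, so by approximation we may assume that $\alpha_i$ has a density in $C_c(\G)$. Let $\Pi$ be the right regular representation on the orthogonal complement of the $\G$-invariant vectors in $L^2(\Gamma\backslash\G,\overline\chi)$. Let $v_i$ be the projection to this space of $\sum_\gamma\chi(\gamma)\alpha_i(\gamma x)$. Unfolding gives
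\begin{equation}\label{eq:unfold}
\br{\alpha_1|\Delta F|\alpha_2}=\br{\Pi(F)v_2,v_1},
\end{equation}
and likewise for $k_i$. Now $\Pi$ is a direct integral of members of $\Sigma$ and their summands. We integrate \eqref{eq:local} and apply Cauchy--Schwarz.
\end{proof}

A bounded operator $\mathcal T$ commuting with $\Pi$ satisfies $\br{\Pi(k_i)\mathcal Tv,\mathcal Tv}\le\|\mathcal T\|^2\br{\Pi(k_i)v,v}$. Hence Hecke operators can be inserted at the cost of their norm, as in \cite[Theorem 7.1]{GM}.

\section{Estimates for harmonics on $\G$}
For the principal and complementary series we use the induced model, with basis $\phi_n(\n[x]\ma[y]\mk[\vartheta])=y^{1/2+\nu}e^{in\vartheta}$. Here $\mathrm e^\pm\phi_n=(1+2\nu\pm n)\phi_{n\pm2}$. Comparison with \eqref{eq:ladder} gives $e_n=\omega_n\phi_n$, where $\omega_0=\omega_1=1$ and
\begin{equation}\label{eq:omega}
\frac{\omega_{n+2}}{\omega_n}=\frac{n+1+2\nu}{\kappa(n+1)},\qquad\partial_\nu\log\frac{\omega_{n+2}}{\omega_n}=\frac{2(n+1)}{(n+1)^2-4\nu^2}.
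\end{equation}
For $n=-1$ the ratio is the constant $i$, a value that we keep at $\nu=0$. In the principal series $|\omega_n|=1$.

Write $\mk[\varphi]\ma[e^\rho]=\n[x]\ma[e^{-s}]\mk[\vartheta]$, so that
\[
e^s=e^\rho\sin^2\varphi+e^{-\rho}\cos^2\varphi,\qquad\tan\vartheta=e^\rho\tan\varphi,\qquad\partial_\varphi\vartheta=e^{-s}.
\]
Put $\Phi=m\varphi-n\vartheta$ and $W=(2\cosh\rho-2\cosh s)^{-1/2}$. For $0<\varphi<\pi/2$ we have $\mathrm d\varphi=\frac12e^{s/2}W\dd s$. Hence $\PP_{m,n}=\omega_n\omega_m^{-1}\phi_{m,n}$, where
\begin{equation}\label{eq:phi}
\phi_{m,n}(\rho)=\frac1\pi\int_{\R/\pi\Z}e^{-(1/2+\nu)s-i\Phi}\dd\varphi=\frac1\pi\int_{-\rho}^\rho e^{-\nu s}W\cos\Phi\dd s.
\end{equation}
In the second integral $\Phi$ is a function of $(\rho,s)$, and
\begin{equation}\label{eq:phase}
\partial_s\Phi=\tfrac12(me^{s/2}-ne^{-s/2})W.
\end{equation}
Fix $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\psi(s-j)=1$.

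\begin{lemma}\label{le:low}
Let $\pi\in\Sigma_1$ be a principal or complementary series, and let $Y=1+e^\rho/(\br m\br n)$. Then
\[
\PP_{m,n}(\rho)\ll e^{-\rho/2}E_\theta(Y),\qquad\partial_\nu\PP_{m,n}(\rho)\ll e^{-\rho/2}Y^{\theta_1}.
\]
Moreover, for fixed $w\in C_c^\infty(\R\setminus\{0\})$ and $L\ge1$, with $n$ running over the types of $\pi$,
\begin{equation}\label{eq:average}
\int_0^{2\pi}\Bigl|\sum_nw(n/L)\PP_{n,n}(\rho)e^{inx}\Bigr|\dd x\ll e^{-\rho/2}E_\theta(1+e^\rho/L^2).
\end{equation}
\end{lemma}

\begin{proof}
First let $\nu$ be complex with $|\nu|\le2$ and $\sigma=\operatorname{Re}\nu\in[-\frac12,\frac12]$. Insert $\psi(s-j)$ in the first integral in \eqref{eq:phi}, where $|j|\le\rho+1$, and put $\ell=e^{(j-\rho)/2}$. On the support we have $\sin\varphi\ll\ell$ and $(\ell\partial_\varphi)^ls\ll_l1$ for $l\ge1$. Trivially this piece is $\ll e^{-\rho/2-\sigma j}$.

Let $s_0=\log(\br n/\br m)$ and $\xi=e^{-\rho/2}(\br me^{j/2}+\br ne^{-j/2})$, so that $\xi^2\ge e^{|j-s_0|}/Y$. Suppose that $e^{|j-s_0|}/Y$ exceeds a large constant. Then one term of $\xi$ dominates the other, and the corresponding index $m$ or $n$ is non-zero. Thus $|\ell\partial_\varphi\Phi|=\ell|m-ne^{-s}|\asymp\xi$, and the higher scaled derivatives are $\ll\xi$. Two integrations by parts save $\xi^{-2}$. Summing over $j$, we get
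\[
e^{\nu s_0}\phi_{m,n}(\rho)\ll e^{-\rho/2}\sum_je^{|\sigma||j-s_0|}\min\{1,Ye^{-|j-s_0|}\}\ll e^{-\rho/2}E_{|\sigma|}(Y).
\]
The left side is entire in $\nu$, so by Cauchy's formula its derivative on $[0,\theta]\cup i[0,1]$ is $\ll e^{-\rho/2}Y^{\theta_1}$. On this set \eqref{eq:omega} gives $\partial_\nu\log\omega_n=\log\br n+O(1)$. Hence $(\omega_n\br n^{-\nu})^{\pm1}$ and its derivative are bounded, and the first two claims follow.

If $m=n$, then $s_0=0$ and $\Phi=n(\varphi-\vartheta)$, so each integration by parts produces a factor $1/n$ and an amplitude independent of $n$. Since $\sum_nw(n/L)(L/n)^le^{inx}$ has bounded $L^1$-norm for $l=0,2$, the same argument and Minkowski's inequality give \eqref{eq:average}.
\end{proof}

For each $T$ we partition $\Z$ into \emph{blocks}: the central block $|n|\le M$ with $M=64T$, and the outer blocks $M/2<\pm n\le M$ with $M=128T,256T,\dots$. We call $M$ the size of the block $\cI$ and write $P_\cI$ for the projection to the types in $\cI$. We partition $\Sigma_T$ into \emph{cells}. A cell is a single discrete series, or the set of principal series of one parity with $|\nu|\in[l,l+1)$ for an integer $l$, or the set of all complementary series in $\Sigma$.

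\begin{proposition}\label{prop:cells}
Let $F\in L^2(\G)$ be supported in a shell of size $X$. Let $\cI_1,\cI_2$ be blocks for $T$ of sizes $M_1,M_2$, and let $\beta^2=\sum_{m\in\cI_1,n\in\cI_2}\|F_{m,n}\|^2$. For the cells $U\subseteq\Sigma_T$ there are matrices $Q_U\ge0$, indexed by the types in $\cI_2$, such that
\[
\|P_{\cI_1}\pi(F)P_{\cI_2}v\|^2\le\br{Q_Uv,v}\quad(\pi\in U),\qquad\sum_U\tr Q_U\ll\beta^2\cE^2/T.
\]
Here $\cE=1$ for $T\ge2$, and $\cE=(1+X/(M_1M_2))^{\theta_1}$ for $T=1$.
\end{proposition}

\begin{proof}
Put $\bA=P_{\cI_1}\pi(F)P_{\cI_2}$. For the discrete series take $Q_U=\bA^*\bA$ and use the Plancherel formula. For the other cells we use Sobolev's inequality in the manner of Gallagher \cite{Ga}: for a matrix-valued function $\mathbf B$ on an interval $J$ of length at most $1$,
\begin{equation}\label{eq:sobolev}
\mathbf B(t)^*\mathbf B(t)\le\frac2{|J|}\int_J(\mathbf B^*\mathbf B+\mathbf B'^*\mathbf B')\qquad(t\in J).
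\end{equation}
For $T=1$ the claim follows from this, \eqref{eq:entries}, and Lemma \ref{le:low}. It remains to treat $\nu=it$ and $T\ge2$.

Fix $m\in\cI_1$ and $n\in\cI_2$ of the same parity, and for the moment normalise $\|F_{m,n}\|=1$. By \eqref{eq:phi} the corresponding entry of $\bA$ is $\omega_n\omega_m^{-1}\hat h(t)$, where
\[
\hat h(t)=\int h(s)e^{-its}\dd s,\qquad h(s)=\frac1\pi\int_{\rho>|s|}F_{m,n}(\rho)W\cos\Phi\sinh\rho\dd\rho.
\]
The representations with parameters $\pm it$ are equivalent, so $|\hat h|$ is even. As $t\tanh\pi t\asymp t^2/\br t$, the Plancherel formula gives the Sobolev bound
\begin{equation}\label{eq:half}
\|h'\|_{H^{-1/2}}\ll1.
\end{equation}

We next locate the mass of $h'$. Let $C_0$ be a large constant, restrict to $|s|\le\log X-C_0+1$, and put $\xi(s)=X^{-1/2}(me^{s/2}-ne^{-s/2})$. For $V=W$ or $V=X^{1/2}W^2$ we claim that
\begin{equation}\label{eq:damped}
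\int\Bigl|\int F_{m,n}(\rho)Ve^{\pm i\Phi}\sinh\rho\dd\rho\Bigr|^2|\xi(s)|\dd s\ll1.
\end{equation}
We may work on one of the at most two intervals where $\xi$ has constant sign, and use the variable $z$ with $\mathrm dz=|\xi|\dd s$. Near the shell we have $-\partial_\rho W\asymp X^{-1/2}$ and $\partial_\rho^lW\ll_lX^{-1/2}$. By \eqref{eq:phase}, the first $\rho$-derivative of $\Phi(\rho,s)-\Phi(\rho,s')$ has size $\asymp|z-z'|$, and the higher ones are $\ll|z-z'|$. Insert a smooth cut-off in $\rho$, compose the operator with its adjoint, and integrate by parts twice. The resulting kernel is $\ll\br{z-z'}^{-2}$, and Schur's test gives \eqref{eq:damped}.

Let $h_j=\psi(s-j)h'$, which vanishes unless $|j|\le\log X+O(1)$, and let
\[
\xi_j=X^{-1/2}(M_1e^{j/2}+M_2e^{-j/2}).
\]
Call $j$ special if $|j|\ge\log X-C_0$ or $|j-\log(M_2/M_1)|\le C_0$. There are $O(1)$ special $j$ in our range. For any other $j$ we differentiate under the integral sign. By \eqref{eq:phase}, \eqref{eq:damped}, and $\partial_sW\ll e^{|s|}X^{-3/2}$,
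\[
\|h_j\|_2^2\ll\xi_j+e^{2|j|}X^{-2}\ll\xi_j.
\]
If in addition $\xi_j\ge T$, then the dominant term of $\xi_j$ has $M_i\ge e^{C_0/2}T/2$ and so comes from an outer block. Thus $|\xi(s)|\asymp\xi_j$ for $|s-j|\le1$, and \eqref{eq:damped} gives
\[
\|h_j\|_{H^{-1}}^2\ll\int_{j-1}^{j+1}|h|^2\ll\xi_j^{-1}.
\]
For special $j$ we use $\|h_j\|_{H^{-1/2}}\ll1$, which follows from \eqref{eq:half}. All three bounds also hold for $(s-j)h_j$.

Put $\epsilon_j=1$ for special $j$ and $\epsilon_j=\min\{\xi_j/T,T/\xi_j\}^{1/2}$ otherwise. These numbers do not depend on $m,n$. Also $\sum_j\epsilon_j\ll1$, since $\xi_j$ grows geometrically on either side of its minimum. With $c_j(t)=e^{itj}\hat h_j(t)$, and dropping the normalisation, we have shown that
\[
\hat h(t)=\frac1{it}\sum_je^{-itj}c_j(t),\qquad\int_{T-1}^{2T}(|c_j|^2+|c_j'|^2)\dd t\ll T\epsilon_j^2\|F_{m,n}\|^2.
\]
Fix a type $n_0\in\cI_2$ and let $\mathbf B_j(t)$ be the matrix whose $(m,n)$ entry is $c_j(t)\omega_n/\omega_{n_0}$. By \eqref{eq:omega} we have $\partial_t(\omega_n/\omega_{n_0})\ll\sum_{n'\in\cI_2}(|n'|+T)^{-1}\ll1$. Since $|\omega_m|=|\omega_{n_0}|=1$, Cauchy--Schwarz gives
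\[
\|\bA v\|^2\ll T^{-2}\sum_j\epsilon_j^{-1}\|\mathbf B_j(t)v\|^2.
\]
Applying \eqref{eq:sobolev} to each $\mathbf B_j$ yields matrices $Q_U$ of total trace $\ll T^{-1}\beta^2\sum_j\epsilon_j\ll\beta^2/T$.
\end{proof}

\begin{corollary}\label{cor:HS}
Let $F$ be supported in a shell of size $X$. Then $\|\pi(F)\|_\HS\ll E_\theta(X)\|F\|_2$ for $\pi\in\Sigma_1$, and $\|\pi(F)\|_\HS\ll|\nu|^{-1/2}\|F\|_2$ for $\pi\in\Sigma\setminus\Sigma_1$.
\end{corollary}

\begin{proof}
The first bound follows from Lemma \ref{le:low} and, for $\nu=1/2$, from the Plancherel formula. For the second, take traces in Proposition \ref{prop:cells} and sum over the blocks.
\end{proof}

\section{Construction of spectral majorants}
Write $p^*(g)=\overline{p(g^{-1})}$. We shall use the following remark to obtain kernels with non-negative values. Suppose that $k',k^+$ are continuous and positive in every unitary representation, and that $|k'|\le k^+\ll\mathbf 1\{u\le Z^2\}(1+u)^{-1/2}$. Then $\overline{k'}$ is also positive in every unitary representation. So a constant multiple $k$ of $k'+\overline{k'}+2k^+$ satisfies
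\begin{equation}\label{eq:positive}
k\in\cA(Z),\qquad\pi(k')\ll\pi(k)\quad\text{for all }\pi.
\end{equation}

\subsection{Convolution squares}
\begin{lemma}\label{le:squares}
Let $Z\ge1$ and let the functions $p_j$ be supported on $\{\n[r]\ma[e^s]\nb[y]:r,s\ll1,\ y\ll Z\}$. Suppose that $\sum_j|p_j|^2\le1/Z$ pointwise, or that $Z=1$ and $\sum_j\|p_j\|_2^2\le1$. Then there is $k\in\cA(Z)$ with $\sum_j\pi(p_j)\pi(p_j)^*\ll\pi(k)$ for all $\pi$.
\end{lemma}

\begin{proof}
Cutting the support into $O(1)$ pieces, we may assume that it is a set $S$ on which $r,s,y/Z$ vary by at most a small constant $\eps$. Then $SS^{-1}$ consists of matrices $I+O(\eps Z)$, for which $u\le Z^2$. We apply \eqref{eq:positive} with $k'=\sum p_j*p_j^*$ and $k^+=\sum|p_j|*|p_j|^*$. In the second case $k^+\le1$ and we are done.

In the first case $k^+(g)\le|S\cap gS|/Z$. We have $1+u\ll Z$ on $S\ma[1/Z]$. So $|S\cap gS|$ is at most a constant times the area of the set of $z$ in the hyperbolic plane with $\cosh d(z,i)+\cosh d(z,gi)\ll Z$. This sum equals $2\sqrt{1+u(g)}\cosh d(z,z_0)$, where $z_0$ is the midpoint of $i$ and $gi$. Hence the area is $\ll Z/\sqrt{1+u(g)}$.
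\end{proof}

\subsection{Non-diagonal majorants}
Fix $T$ and a block $\cI$ of size $M$. A \emph{window} is a subset of $\Sigma_T$ whose members have the same parity and belong to the same one of the four series, and on which $\nu^2$ varies by at most $M$. If $\cI$ is central, a window of discrete series is required to be a single representation. The members of a window have the same types in $\cI$. Every cell is a window, and $\Sigma_T$ is a union of $O(1+T^2/M)$ windows.

\begin{proposition}\label{prop:tensor}
Let $U$ be a window and let $Q\ge0$ be a matrix indexed by its types in $\cI$. There is $k\in\cA(1)$ such that $Q\ll M\tr(Q)\,\pi(k)$ for all $\pi\in U$.
\end{proposition}

\begin{proof}
By diagonalising $Q$ we may assume that $Q=\eta\eta^*$ for a unit vector $\eta$. Fix $\pi_0\in U$. For any unitary $\pi$ let $\Pi(g)S=\pi(g)S\pi_0(g)^{-1}$ act on the Hilbert--Schmidt operators from $\pi_0$ to $\pi$. Apply \eqref{eq:thicken} successively with $V=\eps\mathrm N,\eps\mathrm H,\eps\bar{\mathrm N}$ for a small constant $\eps$. For smooth vectors $S$ this gives
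\[
S=\sum_{\mathrm D}\Pi(p_{\mathrm D})\Pi(\mathrm D)S.
\]
Here $\mathrm D$ runs over eight words of length at most three in the Lie algebra, and the $p_{\mathrm D}$ are fixed bounded functions supported near $I$. Put
\[
k'(g)=\overline{\br{\pi_0(g)\eta,\eta}}\sum_{\mathrm D}(p_{\mathrm D}*p_{\mathrm D}^*)(g).
\]
Then $\br{\pi(k')v,v}=\sum_{\mathrm D}\|\Pi(p_{\mathrm D})^*(v\eta^*)\|_\HS^2\ge0$, so \eqref{eq:positive} applies with $k^+=\sum|p_{\mathrm D}|*|p_{\mathrm D}|^*$. Since $\br{v,S\eta}=\br{v\eta^*,S}_\HS$, Cauchy--Schwarz gives
\[
|\br{v,S\eta}|^2\le\br{\pi(k')v,v}\sum_{\mathrm D}\|\Pi(\mathrm D)S\|_\HS^2.
\]

For $\pi\in U$ we take $Se_n=w(n)e_n$, where $w=1$ on $\cI$ and $w^{(j)}\ll_jM^{-j}$. We choose $w$ supported on $|n|\le2M$, and also on $|n|\ge M/4$ if $\cI$ is outer. Then $S\eta=\eta$, and it remains to show that $\|\Pi(\mathrm D)S\|_\HS^2\ll M$. This is trivial if $M=64$.

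Consider an operator $e_n\mapsto s(n)e_{n+2h}$. The generator of $\mk[\varphi]$ multiplies it by $2ih$. By \eqref{eq:ladder}, $\Pi(\mathrm e^\pm)$ replaces $h$ by $h\pm1$ and $s(n)$ by
\[
\pm\bigl(\kappa(n+2h\pm1)s(n)-\kappa_0(n\pm1)s(n\pm2)\bigr),
\]
where the subscript $0$ refers to $\pi_0$. Suppose that $\cI$ is outer, or that $U$ consists of principal series and $T\ge2$. At all relevant arguments we then have $\kappa,\kappa_0\asymp M$ and $\kappa^{(j)},\kappa_0^{(j)}\ll_jM^{1-j}$. Also $\kappa-\kappa_0=4(\nu_0^2-\nu^2)/(\kappa+\kappa_0)$ has $j$-th derivative $\ll_jM^{-j}$. Hence the bounds $s^{(j)}\ll_jM^{-j}$ are preserved, and $\Pi(\mathrm D)S$ has $O(M)$ non-zero entries, all bounded.

In the remaining case $\pi=\pi_0$, and the Lie algebra acts by commutators. The commutator of $\mathrm e^\pm$ with the diagonal operator $s(n)$ is $\mathrm e^\pm$ times the diagonal operator $s(n)-s(n\pm2)$. By induction, $\Pi(\mathrm D)S$ is a sum of $O(1)$ terms, each a word of some length $j$ times a $j$-th difference of $w$. The first factor has entries $\ll M^j$ in the relevant range and the second is $\ll M^{-j}$, so we conclude as before.
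\end{proof}

\begin{proposition}\label{prop:regular}
Let $X,L\ge1$, and let $\partial^jf\ll L^{|j|}$ for all multi-indices with $|j|\le2$. Then
\[
\cN_{1,1}([f]_X;\Sigma\setminus\Sigma_1)\ll X^{1/2}L^{3/2}.
\]
If $X\le L^2$, the same bound holds on all of $\Sigma$.
\end{proposition}

\begin{proof}
Let $F=[f]_X$ and use the notation of Proposition \ref{prop:cells}. We have
\[
|\br{P_{\cI_1}\pi(F)P_{\cI_2}v_2,v_1}|\le\|P_{\cI_1}v_1\|\,\|P_{\cI_1}\pi(F)P_{\cI_2}v_2\|.
\]
Apply Proposition \ref{prop:tensor} to $P_{\cI_1}$ on each of $O(1+T^2/M_1)$ windows, and to $Q_U$ on each cell. Convex combinations of the resulting kernels give
\begin{equation}\label{eq:block}
\cN_{1,1}(P_{\cI_1}\pi(F)P_{\cI_2};\Sigma_T)\ll(M_1^2+M_1T^2)^{1/2}(M_2/T)^{1/2}\beta\cE.
\end{equation}
Here $\beta$ may be replaced by $X^{1/2}(1+M/L)^{-2}$, where $M=\max\{M_1,M_2\}$. Indeed, $\|F\|_2\ll X^{1/2}$, and by \eqref{eq:fields} the functions $\partial_\varphi^2F,\partial_\vartheta^2F,\Omega F$ have norm $\ll L^2X^{1/2}$. If the larger block is outer, this bounds $\beta$ directly. If both are central and $T\ge2$, we apply \eqref{eq:block} to $\Omega F$ and use $|\lambda|\asymp T^2$.

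The sum of $(M_1/T+T)^{1/2}$ over dyadic $T\le M_1$ is $\ll M_1^{1/2}$. So the total contribution of $T\ge2$ is
\[
\ll X^{1/2}\sum_{M_1,M_2}M_1M_2^{1/2}(1+M/L)^{-2}\ll X^{1/2}L^{3/2}.
\]
For $T=1$ and $X\le L^2$ the summand acquires a factor $(1+L^2/(M_1M_2))^{\theta_1}$. The bound is unchanged because $\theta_1<1/2$.
\end{proof}

\section{Factorisation of product weights}
\begin{proposition}\label{prop:product}
Let $\tau\in\R$ and $L_1,L_2\ge1$ with $L_1L_2\le X$. Let
\[
F=\Bigl[e^{i\tau t}w(t)\sum_j\eta_{1,j}(r_1)\eta_{2,j}(r_2)\Bigr]_X,
\]
where all factors are supported in a fixed interval, and $w^{(l)}\ll1$ and $\sum_j|\eta_{i,j}^{(l)}|^2\ll L_i^{2l}$ pointwise for $0\leq l\le20$. If $X_0,X_1,X_2\ge1$ and $X_0\prod_i(X_i+L_i)\ge X$, then
\begin{equation}\label{eq:prodlow}
\cN_{X_1,X_2}(F;\Sigma_1)\ll\br\tau^{-2}X^{1/2}E_\theta(X_0)\prod_i(1+L_i/X_i)^{1/2}.
\end{equation}
If $L_1,L_2\ge|\tau|$, then
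\begin{equation}\label{eq:prodhigh}
\cN_{1,1}(F;\Sigma\setminus\Sigma_1)\ll\br\tau^{-1/2}(XL_1L_2)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda_i\ge L_i$ and $1\le Z_i\le\Lambda_i$, with $Y=X/(\Lambda_1\Lambda_2)\ge1$. For $b$ supported in a fixed cube put
\[
B_b=\Lambda_1\Lambda_2\,[e^{i\tau t}b(\Lambda_1r_1,t,\Lambda_2r_2)]_X.
\]
We first claim that
\begin{equation}\label{eq:packet}
\|\pi(B_b)\|\ll(X\Lambda_1\Lambda_2)^{1/2}\|b\|_{C^8}\begin{cases}\br\tau^{-4}E_\theta(Y),&\pi\in\Sigma_1,\\\br\tau^{-1/2},&\pi\in\Sigma\setminus\Sigma_1.\end{cases}
\end{equation}
By \eqref{eq:rescale} the left side equals $\Lambda_1\Lambda_2\|\pi([e^{i\tau t}b]_Y)\|$. If $|\tau|\le2\br\nu$, we apply Corollary \ref{cor:HS}. Otherwise \eqref{eq:casimir} gives
\[
(\lambda-\tau^2)\pi([e^{i\tau t}b]_Y)=\tau\,\pi([e^{i\tau t}\mathcal Db]_Y),
\]
where $\mathcal D$ is a second order operator whose coefficients and their derivatives are bounded. Since $|\lambda-\tau^2|\gg\tau^2$, four applications save $|\tau|^{-4}$, and Corollary \ref{cor:HS} again gives \eqref{eq:packet}.

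We now factorise $F$. Let $b_{20}$ be $\max\{r,0\}^{19}/19!$ times a smooth cut-off equal to $1$ near $0$. The Dirac mass at $0$ equals $b_0+b_{20}^{(20)}$ with $b_0\in C_c^\infty(\R)$. Therefore
\[
\eta=\sum_{l\in\{0,20\}}(\Lambda^{-l}\eta^{(l)})*(\Lambda b_l(\Lambda\,\cdot)).
\]
Left and right translations by $\n[r]$ are translations in $r_1$ and $r_2$. So $F$ is a sum of four functions $\sum_j\tilde\eta_{1,j}*B_b*\tilde\eta_{2,j}$ with $\|b\|_{C^{12}}\ll1$. Here the $\tilde\eta_{i,j}$ are measures on $\{\n[r]:r\ll1\}$ whose densities satisfy $\sum_j|\tilde\eta_{i,j}|^2\ll1$.

Next apply \eqref{eq:thicken} to $B_b$ under left translation, first with $V=\mathrm H$ and frequency $-\tau$, then with $V=Z_1\bar{\mathrm N}$. By \eqref{eq:fields}, the two differential operators which occur replace $b$, up to sign, by
\[
(r_1\partial_1-\partial_t)b\qquad\text{and}\qquad\frac{Z_1}{\Lambda_1}\bigl(-r_1^2\partial_1+2r_1(\partial_t+i\tau)-Y^{-1}e^{-t}\partial_2\bigr)b.
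\]
The accompanying measures live on $\{\ma[e^s]\nb[y]:0\le s\le1,\ 0\le y\le Z_1\}$ and have density at most $1/Z_1$. We do the same on the right and combine the measures with the $\tilde\eta_{i,j}$. This expresses $F$ as a sum of $O(1)$ functions $\sum_jp_{1,j}*B_{b'}*p_{2,j}^*$, where the $p_{i,j}$ are supported as in Lemma \ref{le:squares} with $Z=Z_i$, and
\[
\sum_j|p_{i,j}|^2\ll Z_i^{-2},\qquad\|b'\|_{C^8}\ll\prod_i\bigl(1+Z_i\br\tau/\Lambda_i\bigr).
\]
By Cauchy--Schwarz and Lemma \ref{le:squares}, for any $\Sigma'\subseteq\Sigma$,
\[
\cN_{Z_1,Z_2}(F;\Sigma')\ll(Z_1Z_2)^{-1/2}\max_{b'}\sup_{\pi\in\Sigma'}\|\pi(B_{b'})\|.
\]
For \eqref{eq:prodhigh} take $\Lambda_i=L_i$ and $Z_i=1$, and use \eqref{eq:packet}. For \eqref{eq:prodlow} choose $\Lambda_i\in[L_i,X_i+L_i]$ with $\Lambda_1\Lambda_2=\min\{X,\prod_i(X_i+L_i)\}$, and let $Z_i=\min\{X_i,\Lambda_i\}$. Then $Y\le X_0$, $\Lambda_i/Z_i\le1+L_i/X_i$, and $\|b'\|_{C^8}\ll\br\tau^2$, so \eqref{eq:packet} gives the claim.
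\end{proof}

\begin{lemma}\label{le:separate}
Let $h(r_1,r_2)$ be supported in a fixed square, with $\partial^jh\ll_jL^{|j|}$ for all $j$, where $L\geq1$. Then $h=L^{1/2}\sum_\xi\eta_{1,\xi}(r_1)\eta_{2,\xi}(r_2)$, with $\eta_{i,\xi}$ as in Proposition \ref{prop:product} for $L_1=L_2=L$.
\end{lemma}

\begin{proof}
Expand $h=w(r_1)\sum_\xi e^{i\xi r_1}h_\xi(r_2)$ as a Fourier series on a larger interval, with a fixed cut-off $w$. Take $\eta_{1,\xi}=L^{-1/2}\br{\xi/L}^{-21}w(r_1)e^{i\xi r_1}$ and $\eta_{2,\xi}=\br{\xi/L}^{21}h_\xi$. The bounds for $\eta_{1,\xi}$ are immediate, and those for $\eta_{2,\xi}$ follow from Parseval's identity.
\end{proof}

\section{Main theorem}
\begin{theorem}\label{thm:technical}
Let $X>0$, $L\ge1$, and $\partial^jf\ll L^{|j|}$ for $|j|\le2$. If $X_0,X_1,X_2\ge1$ and $X_0\prod_i(X_i+L)\ge X$, then
\[
\cN_{X_1,X_2}([f]_X;\Sigma)\ll(1+X)^{1/2}\Bigl(L^{3/2}+L^{1/2}E_\theta(X_0)\prod_i(1+L/X_i)^{1/2}\Bigr).
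\]
\end{theorem}

\begin{proof}
Convolve $f$ with an even mollifier at the scales $2^{-l}/L$ and take differences. This gives $f=\sum_{l\ge0}4^{-l}f_l$ with $\partial^jf_l\ll_j(2^lL)^{|j|}$ for all $j$. Replacing $L$ by $2^lL$ multiplies the claimed bound by at most $2^{3l/2}$. By subadditivity we may thus assume that $\partial^jf\ll_jL^{|j|}$ for all $j$.

Let $X\ge1$. By Proposition \ref{prop:regular} we need only treat $\Sigma_1$, and only for $X\ge L^2$. Expand $f=w(t)\sum_\tau e^{i\tau t}f_\tau(r_1,r_2)$ as a Fourier series in $t$. Apply Lemma \ref{le:separate} to each $f_\tau$, then \eqref{eq:prodlow}, and sum over $\tau$.

Let $X<1$. Apply \eqref{eq:thicken} under left translation with $V=\mathrm N/L$, $\mathrm H/L$, $X\bar{\mathrm N}/L$. By \eqref{eq:fields}, $[f]_X$ is a sum of eight functions $p*[f']_X$ with $f'\ll1$ and $\|p\|_2^2\ll L^3/X$. The function $q(g)=[f']_X(\mathrm w_{\sqrt X}\,g)$ has $\|q\|_2^2\ll X$ and is supported on the elements $\nb[-Xr_1]\ma[e^t]\n[r_2]$. Since $\|\pi([f']_X)v\|=\|\pi(q)v\|$, Lemma \ref{le:squares} for $p$ and $q^*$ gives $\cN_{1,1}([f]_X;\Sigma)\ll L^{3/2}$.
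\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:osc}}
We unskew as in \cite[Section 7]{GM}. Replace $F(g)$ by $F(\ma[R_1]g\ma[R_2]^{-1})$, and push $\alpha_i$ forward under $x\mapsto x\ma[R_i]$. This turns \eqref{eq:ineq} into the same inequality with $R_1=R_2=1$ and with all three ranges equal to $X^{1/2}$, where $X=AD$. As $\pi(-I)=\pm1$, we may assume that $c>0$ on the support.

The change of variables from $(a,c,d)/X^{1/2}$ to $(r_1,t,r_2)$ is smooth and independent of $X$. So Theorem \ref{thm:main} follows from Theorem \ref{thm:technical} with $L=1/\delta$ and Proposition \ref{prop:transfer}. For Theorem \ref{thm:osc} we expand the factor $f$ as a Fourier series in $(r_1,r_2)$. The coefficient at frequency $\xi$ is $\ll\br\xi^{-80}$ in $C^{20}$ as a function of $t$, while absorbing the exponentials into $\eta_1,\eta_2$ costs $\br\xi^{40}$. We apply Proposition \ref{prop:product} to each term and sum. \qed

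\subsection{Proof of Corollary \ref{cor:count}}
Let $H_L$ be the indicator function of the unit ball of the norm, mollified at scale $1/L$. Let $L_*\asymp X^{1/4}$ be a power of two, and write $H_{L_*}=H_4+\sum_{4<L\le L_*}(H_L-H_{L/2})$, evaluated at $g/X^{1/2}$.

Multiplication by powers of $\mk[\pi/2]$ on both sides moves the largest entry of $g$ to the position $c$ and makes it positive. After a smooth partition of unity, homogeneous of degree zero, we may thus assume that $c\asymp\|g\|$, with $\alpha_i$ point masses. We take $\theta=\theta(\Gamma,1)$ and $X_1=X_2=1$, so that the quadratic forms in \eqref{eq:ineq} are $O(1)$. By a dyadic decomposition and Theorem \ref{thm:technical}, the discrepancy of $H_4$ is $\ll X^{1/2}E_\theta(X)\ll X^{3/4}$.

In Bruhat coordinates $g/X^{1/2}=e^{t/2}\left(\begin{smallmatrix}r_1&r_1r_2\\1&r_2\end{smallmatrix}\right)+O(1/X)$. So for fixed $r_1,r_2$ the term $H_L-H_{L/2}$ is supported on a $t$-interval of length $O(1/L)$. Its Fourier coefficients in $t$ therefore satisfy $\partial^jf_\tau\ll_jL^{|j|-1}\br{\tau/L}^{-10}$. The frequencies $|\tau|>X^{1/2}$ contribute $O(1)$ trivially. For the rest we use Lemma \ref{le:separate} and Proposition \ref{prop:product} with $L_i=\max\{L,|\tau|\}$. The discrepancy of this term is then
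\[
\ll X^{1/2}L^{1/2}\sum_\tau\br{\tau/L}^{-9}\bigl(\br\tau^{-1/2}+\br\tau^{-2}E_\theta(X/L^2)\bigr)\ll X^{1/2}\bigl(L+L^{1/2}E_\theta(X/L^2)\bigr).
\]
As $\theta<1/4$, the sum over $L$ is $\ll X^{3/4}$. Finally, the sharp cut-off lies between the dilates of $H_{L_*}$ by $1\pm2/L_*$, whose integrals differ by $O(X/L_*)$. \qed

\section{The lower bound}
We now prove Theorem \ref{thm:lower}. After unskewing, $A=C=D=X^{1/2}$ with $X\ge1$. Put $L=L_0/\delta$ for a large constant $L_0$.

Let $\Sigma^+$ consist of the even principal and discrete series, and let $\pi_\theta$ be the even representation with $\nu=\theta$. All of these are weakly contained in the representation $\Pi$ of \eqref{eq:unfold}. Indeed, the principal series come from Eisenstein series, the discrete series from the powers of a cusp form of weight two and their conjugates, and $\pi_\theta$ for $\theta>0$ from $\lambda_1$. The vectors $v_i$ in \eqref{eq:unfold} are dense, so the hypothesis says that
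\[
\begin{pmatrix}\cC\,\Pi(k_1)&\Pi(F)\\\Pi(F)^*&\cC\,\Pi(k_2)\end{pmatrix}\ge0.
\]
Positivity passes to weakly contained representations. Hence $\pi(k_i)\ge0$ and \eqref{eq:local} holds on $\Sigma^+\cup\{\pi_\theta\}$. Let $P$ project to a finite set of types. Summing \eqref{eq:local} over singular vectors bounds the trace norm:
\begin{equation}\label{eq:tracenorm}
\|P\pi(F)P\|_{S^1}\le\cC\tr(P\pi(k_1))^{1/2}\tr(P\pi(k_2))^{1/2}.
\end{equation}
Fourier inversion for $\phi*k_i*\phi^*$, where $\phi$ runs through an approximate identity on $\G/\{\pm I\}$, together with Fatou's lemma gives
\begin{equation}\label{eq:total}
\int_{\Sigma^+}\tr\pi(k_i)\dd\mu(\pi)\le1.
\end{equation}

We shall take $F=\sum_j\pm F_j$, where the $F_j$ are products of three rescaled copies of a fixed non-negative bump. They are placed on disjoint boxes, with sides at least $1/L$, inside $1\le r_1,r_2\le6/5$, $0\le t\le1$. A small constant multiple of such an $F$ comes from some $f\in C^{10}_\delta(A,C,D)$.

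\begin{lemma}\label{le:random}
Suppose that $\|F_j\|_2\le\beta$, that $P$ has rank $O(L)$, and that $\|\pi(F')\|\le\cE\|F'\|_2$ for all $F'$ in the span of the $F_j$. For independent uniform random signs,
\[
\mathbb E\|P\pi(F)P\|_{S^1}\gg\frac1{L^{1/2}\cE\beta}\sum_j\|P\pi(F_j)P\|_\HS^2.
\]
\end{lemma}

\begin{proof}
Let $\bA_j=P\pi(F_j)P$, $\bA=\sum\pm\bA_j$, and $S=\sum\|\bA_j\|_\HS^2$. Since the supports are disjoint, duality gives $\sum_j|\br{\bA_jv,v'}|^2\le\cE^2\beta^2$ for unit vectors $v,v'$. Summing over a basis, we see that $\sum\bA_j^*\bA_j$ and $\sum\bA_j\bA_j^*$ have norm $\ll L\cE^2\beta^2$. Expanding the fourth moment and using $|\tr((\bA_i^*\bA_j)^2)|\le\|\bA_i^*\bA_j\|_\HS^2$, we get $\mathbb E\tr((\bA^*\bA)^2)\ll L\cE^2\beta^2S$. The claim follows from H\"older's inequality
\[
S=\mathbb E\|\bA\|_\HS^2\le(\mathbb E\|\bA\|_{S^1})^{2/3}\bigl(\mathbb E\tr((\bA^*\bA)^2)\bigr)^{1/3}.\qedhere
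\]
\end{proof}

\subsection{Regular spectrum}
Take $\asymp L^3$ cubes of side $1/L$, so that $\|F_j\|_2^2\asymp\beta^2\asymp XL^{-3}$. By \eqref{eq:casimir} we have $\|\Omega^2F_j\|_2\ll L^4\beta$ and $\|\Omega F_j\|_2\gg L^2\beta$. For the lower bound, note that the term $c^{-2}\partial_1\partial_2F_j$ is orthogonal to the other two. By the Paley--Zygmund inequality, a positive proportion of the Plancherel mass of $F_j$ lies on those $\pi\in\Sigma^+$ with $|\nu|\gg L$. Here we use that the even representations carry half of the mass of any function supported on $c>0$.

Let $P$ project to $|n|\le L/\eps$ for a small constant $\eps$. By \eqref{eq:fields}, replacing $\pi(F_j)$ by $P\pi(F_j)P$ discards only a proportion $O(\eps^2)$ of the mass. For $|\nu|\gg L$, Lemma \ref{le:random} applies with $\cE\ll L^{-1/2}$ by Corollary \ref{cor:HS}. Hence, for some choice of signs,
\[
\int_{\Sigma^+}\|P\pi(F)P\|_{S^1}\dd\mu(\pi)\gg L^3\beta\asymp X^{1/2}L^{3/2}.
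\]
Now \eqref{eq:tracenorm}, \eqref{eq:total}, and Cauchy--Schwarz give
\begin{equation}\label{eq:lower1}
\cC\gg X^{1/2}L^{3/2}.
\end{equation}

\subsection{Exceptional spectrum}
Let $P$ now project to $\eps L\le|n|\le L/\eps$, with $L_0$ large in terms of $\eps$.

\begin{lemma}\label{le:trace}
For $k=k_i$ and $Z=X_i$ we have $\tr(P\pi_\theta(k))\ll_\eps(1+L/Z)^{-1}E_\theta(1+Z/L)^2$.
\end{lemma}

\begin{proof}
Let $\pi\in\Sigma$ have the type $n$, and regard $y=\PP_{n,n}$ as a function of $u$. We claim that
\begin{equation}\label{eq:wkb}
\int_{z^2\le1+u\le4z^2}|y|^2\dd u\ll z/|n|\qquad(1\le z\le|n|/10).
\end{equation}
If $|\nu|\ge|n|/(10z)$, this follows by duality from Corollary \ref{cor:HS}. Otherwise we use the Casimir equation in Cartan coordinates,
\[
(py')'+qy=0,\qquad p=u(1+u),\qquad q=\lambda+\frac{n^2}{4(1+u)}.
\]
For $1+u\le4z^2$ we have $q\asymp n^2/(1+u)$. The Liouville transformation $\Upsilon=(pq)^{1/4}y$, $\mathrm d\zeta=(q/p)^{1/2}\dd u$, gives $\Upsilon_{\zeta\zeta}+\Upsilon=V\Upsilon$ with
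\[
V=(pq)^{-1/4}\partial_\zeta^2(pq)^{1/4}\ll\frac{(1+u)^2}{n^2u},\qquad\int_{u\ge n^{-2}}|V|\dd\zeta\ll\frac1{|n|}\int_{n^{-2}}^{4z^2}\frac{1+u}{u^{3/2}}\dd u\ll1.
\]
Since $|y|\le1$ and $py'=-\int_0^uqy$, both $\Upsilon$ and $\Upsilon_\zeta$ are bounded at $u=n^{-2}$. Gronwall's inequality gives $\Upsilon\ll1$. Thus $|y|^2\ll1/(|n|\sqrt u)$, which proves \eqref{eq:wkb}.

Choose a smooth $w\ge0$, supported on $\eps/2\le|x|\le2/\eps$ and equal to $1$ on $\eps\le|x|\le1/\eps$. Put $y_n(g)=\br{\pi_\theta(g)e_n,e_n}$. By positivity,
\[
\tr(P\pi_\theta(k))\le\sum_nw(n/L)\int_\G k(g)y_n(g)\dd g.
\]
We split the integral at $1+u=Z_0^2$, where $Z_0=\min\{2Z,\eps L/20\}$. Let $\Psi_n=\overline{y_n}\,\mathbf 1\{1+u\le Z_0^2\}$. Only the $(n,n)$ entry of $\pi(\Psi_n)$ can be non-zero, and it is $\ll Z_0/L$ by \eqref{eq:wkb} and Cauchy--Schwarz. By Parseval's identity, positivity, and \eqref{eq:total}, the inner part of the sum is
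\[
\ll\frac{Z_0}L\int_{\Sigma^+}\sum_n\br{\pi(k)e_n,e_n}\dd\mu(\pi)\ll(1+L/Z)^{-1}.
\]
The outer part vanishes unless $Z\gg L$. In that case \eqref{eq:maj} and \eqref{eq:average} bound it by
\[
\int_{Z_0^2}^{2Z^2}E_\theta(1+x/L^2)\frac{\mathrm dx}x\ll E_\theta(1+Z/L)^2,
\]
where we used $E_\theta(z^2)\le2z^\theta E_\theta(z)$.
\end{proof}

Suppose that $Y=X/L^2\ge1$. Take $\asymp L^2$ boxes of dimensions $L^{-1}\times1\times L^{-1}$, so that $\|F_j\|_1\asymp\|F_j\|_2^2\asymp Y$. By \eqref{eq:rescale}, each $F_j$ is a two-sided translate of $[b]_Y$ for a fixed bump $b\ge0$. For $\nu=\theta$, formula \eqref{eq:phi} gives $\phi_{0,0}(\rho)\gg e^{-\rho/2}E_\theta(e^\rho)$. Therefore
\[
\|\pi_\theta(F_j)\|_\HS\ge\br{\pi_\theta([b]_Y)e_0,e_0}\gg Y^{1/2}E_\theta(Y).
\]
On the other hand, Lemma \ref{le:low} and integration by parts in $\varphi$ or $\vartheta$ give
\[
\br{\pi_\theta(F_j)e_n,e_m}\ll\frac{Y^{1/2}E_\theta(Y)}L\Bigl(1+\frac{L^2}{\br m\br n}\Bigr)^{\theta_1}\Bigl(1+\frac{|m|+|n|}L\Bigr)^{-2}.
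\]
As $2\theta_1<1$, for small $\eps$ the entries with $|m|$ or $|n|$ outside $[\eps L,L/\eps]$ contribute at most half of $\|\pi_\theta(F_j)\|_\HS^2$. Lemma \ref{le:random} with $\cE\ll E_\theta(X)$ would lose too much here, so we note that its proof only uses the bound $\|P\pi(F')P\|\le\cE\|F'\|_2$. By Lemma \ref{le:low} and \eqref{eq:entries}, this bound holds with $\cE\ll_\eps E_\theta(Y)$. Thus for some choice of signs
\[
\|P\pi_\theta(F)P\|_{S^1}\gg\frac{L^2YE_\theta(Y)^2}{L^{1/2}E_\theta(Y)Y^{1/2}}=X^{1/2}L^{1/2}E_\theta(Y).
\]
Combining this with \eqref{eq:tracenorm} and Lemma \ref{le:trace}, we obtain
\begin{equation}\label{eq:lower2}
\cC\gg X^{1/2}L^{1/2}\prod_i(1+L/X_i)^{1/2}\cdot\frac{E_\theta(X/L^2)}{E_\theta(1+X_1/L)E_\theta(1+X_2/L)}.
\end{equation}

If $X_0\le L_0^2$, then $\cB\ll X^{1/2}L^{3/2}$ and \eqref{eq:lower1} suffices. Otherwise $Y\ge1$. The last quotient in \eqref{eq:lower2} is then $\gg_\theta E_\theta(X_0)$, both when $\theta>0$ and when $\theta=0$ and $X_1,X_2\le1/\delta$. Choosing whichever of the two weights gives the larger lower bound completes the proof of Theorem \ref{thm:lower}. \qed

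\end{document}
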